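# The phase of μ from Lorentz-invariant spin moments in chargino-pair production via Drell–Yan process at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the phase of the $\mu$ parameter, including its sign, follows in closed form from the two chargino masses and one complex ratio of spin moments in $pp\to\tilde\chi_1^\mp\tilde\chi_2^\pm+X$. For heavy squarks, and at lowest order in the electroweak couplings, this ratio is independent of the parton densities and receives no QCD correction at any order. A quadrupole weight removes Higgs exchange exactly. For suitable decays the moments are averages of polynomials in the visible momenta, so that neither the chargino momenta nor the quark direction need be reconstructed.

## I. Introduction

Softly broken supersymmetry contains CP-violating phases that have no counterpart in the standard model. At tree level the chargino system depends on one of them, $\varphi_\mu=\mathrm{Arg}\,\mu$, in the convention where the SU(2) gaugino mass $M_2$ is positive. The limit $|d_e|<4.1\times10^{-30}\,e\,$cm on the electron electric dipole moment (EDM) [1] constrains this phase severely. An EDM, however, sums the effects of several phases and many masses. If charginos are found, one will want to measure $\varphi_\mu$ from their own couplings.

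Cankocak, Aydemir and Sever [2] computed the leading-order Drell–Yan rates at the LHC as functions of $\varphi_\mu$ for heavy squarks, and singled out the production of unlike charginos. These rates are even in $\varphi_\mu$, and they depend on the parton densities and on QCD corrections. The corrections are known at next-to-leading order [3] and at approximate NNLO with NNLL resummation [4]. Higgs exchange in $b\bar b$ and gluon fusion can also be important [5]. The normal polarization studied in [2] is odd in $\varphi_\mu$, but its definition needs the quark direction and the chargino momenta. T-odd asymmetries at hadron colliders have been computed for chargino–neutralino pairs [6,7], again by folding with parton densities.

A complete reconstruction is known for $e^+e^-$ colliders. Choi *et al.* [8] obtain $M_2$, $|\mu|$, $\tan\beta$ and $\cos\varphi_\mu$ from the masses and from cross sections with polarized beams, and the sign of $\varphi_\mu$ from the normal polarization. A related inversion is given in [9]. Bartl *et al.* [10] showed that the spin–spin correlations of unlike charginos contain a CP-odd term, which can be detected without the production plane.

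In this work we obtain a complete reconstruction at a hadron collider from the unlike-chargino channel alone. We construct three Lorentz-invariant spin operators whose expectation values share one hadronic factor at every point of the production phase space. Their ratios, Eq. (22), are therefore exact in QCD. We invert these ratios in Eqs. (23)–(25) and express them through visible momenta in Eq. (27). To our knowledge the operator identity and the resulting determination of $\varphi_\mu$ are new.

Several ingredients are borrowed. The separation of the hadronic current from the colorless pair is standard [11], and CP-odd spin–spin correlations are familiar from top pairs [12]. Decay observables whose mean does not depend on the velocity of the parent were introduced in [13]. The spin information that survives missing momenta is analyzed in [14].

## II. $pp\to\tilde\chi_1^-\tilde\chi_2^++X$

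We work at lowest order in the electroweak couplings and in the narrow-width approximation. All squarks are decoupled, except in the last part of this section.

*Masses and couplings.* The mass term is $-\bar\psi_RM_C\psi_L+\text{h.c.}$, with $\psi=(\tilde W^-,\tilde H^-)$ and

$$
M_C=\begin{pmatrix}M_2&\sqrt2M_W\cos\beta\\ \sqrt2M_W\sin\beta&\mu\end{pmatrix},\qquad C_R^\dagger M_CC_L=D=\mathrm{diag}(m_1,m_2).\tag{1}
$$

We assume $M_2>0$, $\mu\ne0$, $\tan\beta\ge1$ and $0<m_1<m_2$, and write

$$
\Sigma=m_1^2+m_2^2=M_2^2+|\mu|^2+2M_W^2,\qquad \Delta=m_2^2-m_1^2,\qquad \Lambda=2m_1m_2 ,\tag{2}
$$

so that $\Sigma^2-\Lambda^2=\Delta^2$. In the mass basis the projectors on the wino are

$$
\Pi_{L,R}=C_{L,R}^\dagger\begin{pmatrix}1&0\\0&0\end{pmatrix}C_{L,R}=\begin{pmatrix}\frac12(1+x\pm y)&a_{L,R}\\ a_{L,R}^*&\frac12(1-x\mp y)\end{pmatrix},\tag{3}
$$

which defines $x$, $y$ and $a_{L,R}$. The photon does not couple unlike charginos. The $Z$ couples to $\bar\chi_1\gamma^\mu(a_LP_L+a_RP_R)\chi_2+\text{h.c.}$ with strength $g/2c_W$. We describe the two couplings by a norm $N$ and a unit vector $(n_1,n_2,n_3)$:

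$$
N=|a_R|^2+|a_L|^2,\qquad N(n_1+in_2)=2a_Ra_L^*,\qquad Nn_3=|a_R|^2-|a_L|^2 .\tag{4}
$$

The relations (5)–(9) below are equivalent to formulas of [8]. We derive them in the form needed later. From $\det\Pi_{L,R}=0$,

$$
x^2+y^2=1-2N,\qquad xy=Nn_3 .\tag{5}
$$

The difference of the diagonal entries of $M_C^\dagger M_C$ is $\mathrm{Tr}[(2\Pi_L-1)D^2]=-(x+y)\Delta$. For $M_CM_C^\dagger$ it is $-(x-y)\Delta$. Hence

$$
x\Delta=|\mu|^2-M_2^2,\qquad y\Delta=2M_W^2\cos2\beta .\tag{6}
$$

Next, $\mathrm{Tr}[\Pi_RD\Pi_LD]=M_2^2$ and $\mathrm{Tr}[(1-\Pi_R)D(1-\Pi_L)D]=|\mu|^2$. By (3) the two traces add up to $\frac12\Sigma(1+x^2-y^2)+\Lambda Nn_1$. With (2) and (5) this gives

$$
\Sigma y^2=2M_W^2-(\Sigma-\Lambda n_1)N,\qquad \Sigma x^2=\Sigma-2M_W^2-(\Sigma+\Lambda n_1)N .\tag{7}
$$

Expanding $\Delta^2=\Sigma^2-4|\det M_C|^2$ and using (5) and (6), we find

$$
N\Delta^2=2M_W^2\left(M_2^2+|\mu|^2+2M_2|\mu|\sin2\beta\cos\varphi_\mu\right).\tag{8}
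$$

In particular $N>0$. Indeed, $N=0$ would require $M_2=|\mu|$ and $\sin2\beta=1$, hence $x=y=0$, which contradicts (5). Finally, the imaginary part of $\mathrm{Tr}[\Pi_RD\Pi_LD^3]=(M_C)_{11}(M_C^\dagger M_CM_C^\dagger)_{11}$ reads

$$
-\Lambda\Delta Nn_2=4M_W^2M_2|\mu|\sin2\beta\sin\varphi_\mu .\tag{9}
$$

*The amplitude.* Charginos carry no color, so the pair is attached to the hadrons by a single $Z$ or neutral Higgs propagator. Let $q=p_1+p_2$ and $Q^2=q^2$. For any hadronic final state, and to all orders in QCD,

$$
T=H_\mu\,\bar u(p_1)\gamma^\mu(a_LP_L+a_RP_R)v(p_2)+\bar u(p_1)(g_LP_L+g_RP_R)v(p_2),\qquad H\cdot q=0 .\tag{10}
$$

The first term is the Drell–Yan amplitude. The second collects all spin-0 exchange, including the part of the $Z$ current along $q$. The quantities $H_\mu$ and $g_{L,R}$ depend on $q$ and on the hadronic states. They do not depend on the direction $\mathbf k$ of $\tilde\chi_1^-$ in the rest frame of the pair, and we shall use nothing else about them.

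In that frame we take the third axis along the unit vector $\mathbf k$ and quantize both spins along it. The four-velocities $u_i=p_i/m_i$ are

$$
u_1=(\cosh\eta_1,0,0,\sinh\eta_1),\qquad u_2=(\cosh\eta_2,0,0,-\sinh\eta_2).
$$

We put $\eta=\eta_1+\eta_2$, $\delta=\eta_1-\eta_2$, $c=\cosh\eta$ and $s=\sinh\eta$. In the chiral representation the spatial components of the current are

$$
-\sqrt{m_1m_2}\;\xi_1^\dagger\left[a_R\,e^{\eta_1\sigma^3/2}\sigma^je^{-\eta_2\sigma^3/2}+a_L\,e^{-\eta_1\sigma^3/2}\sigma^je^{\eta_2\sigma^3/2}\right]\xi_2 ,\tag{11}
$$

where the antiparticle spinor $\xi_2$ is $(0,1)^T$ for spin up and $(-1,0)^T$ for spin down. The components $j=1,2$ produce only the states $|{\uparrow\uparrow}\rangle$ and $|{\downarrow\downarrow}\rangle$. The component $j=3$ produces

$$
\sqrt{m_1m_2}\,\big(h_+|{\uparrow\downarrow}\rangle+h_-|{\downarrow\uparrow}\rangle\big),\qquad h_\pm=a_Re^{\pm\delta/2}+a_Le^{\mp\delta/2}.
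$$

Energy and momentum conservation give $Q=m_2e^{\pm\eta_2}+m_1e^{\mp\eta_1}$, that is, $Qe^{\pm\delta/2}=m_2e^{\pm\eta/2}+m_1e^{\mp\eta/2}$. Therefore

$$
Qh_\pm=b_Re^{\pm\eta/2}+b_Le^{\mp\eta/2},\qquad b_R=m_2a_R+m_1a_L,\qquad b_L=m_1a_R+m_2a_L .\tag{12}
$$

The combinations $b_{R,L}$ are constants. By (4) they satisfy

$$
\begin{aligned}
2b_Rb_L^*&=N(\Lambda+\Sigma n_1+i\Delta n_2),\\
|b_R|^2+|b_L|^2&=N(\Sigma+\Lambda n_1)>0,\\
|b_R|^2-|b_L|^2&=N\Delta n_3 .
\end{aligned}\tag{13}
$$

*Three spin operators.* Let $S_i$ be the covariant spin operator of chargino $i$, equal to $(0,\boldsymbol\sigma_i)$ in its rest frame. In the frame of the pair,

$$
S_1=(\sinh\eta_1\,\sigma_1^3,\ \sigma_1^1,\ \sigma_1^2,\ \cosh\eta_1\,\sigma_1^3),\qquad S_2=(-\sinh\eta_2\,\sigma_2^3,\ \sigma_2^1,\ \sigma_2^2,\ \cosh\eta_2\,\sigma_2^3).
$$

For two four-vectors define the complex three-vector $\mathbf F(a,b)=a^0\mathbf b-b^0\mathbf a+i\,\mathbf a\times\mathbf b$. Like $\mathbf E+i\mathbf B$, it undergoes a complex rotation under a Lorentz transformation. The product

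$$
\mathbf F(a,b)\cdot\mathbf F(a',b')=(a\cdot b')(b\cdot a')-(a\cdot a')(b\cdot b')+i\det(a,b,a',b')\tag{14}
$$

is invariant. The determinant is that of the contravariant components, in the order $(t,x,y,z)$. Our operators are

$$
O_0=u_1\cdot u_2+S_1\cdot S_2,\qquad O_3=u_1\cdot S_2+S_1\cdot u_2,\qquad O_+=\mathbf F(u_1,S_1)\cdot\mathbf F(u_2,S_2)-1 .\tag{15}
$$

With $\sigma_\perp=\sigma_1^1\sigma_2^1+\sigma_1^2\sigma_2^2$, substitution gives

$$
\begin{aligned}
O_0&=c\,(1-\sigma_1^3\sigma_2^3)-\sigma_\perp,\\
O_3&=s\,(\sigma_1^3-\sigma_2^3),\\
O_+&=\sigma_1^3\sigma_2^3-1+c\,\sigma_\perp+is\,(\sigma_1^1\sigma_2^2-\sigma_1^2\sigma_2^1).
\end{aligned}\tag{16}
$$

All three annihilate $|{\uparrow\uparrow}\rangle$ and $|{\downarrow\downarrow}\rangle$. In the basis $(|{\uparrow\downarrow}\rangle,|{\downarrow\uparrow}\rangle)$ they are

$$
O_0\pm O_3=2\begin{pmatrix}e^{\pm\eta}&-1\\-1&e^{\mp\eta}\end{pmatrix}=2v_{R,L}v_{R,L}^T,\qquad
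O_+=2\begin{pmatrix}-1&e^{-\eta}\\ e^{\eta}&-1\end{pmatrix}=2v_Lv_R^T,\tag{17}
$$

with $v_R=(e^{\eta/2},-e^{-\eta/2})^T$ and $v_L=(-e^{-\eta/2},e^{\eta/2})^T$. These two vectors separate the two terms of (12), since

$$
v_R^T\binom{h_+}{h_-}=\frac{2s}{Q}\,b_R,\qquad v_L^T\binom{h_+}{h_-}=\frac{2s}{Q}\,b_L .
$$

Regarding $T$ as a vector in spin space, we thus have

$$
v_{R,L}^T\,T=-\frac{2s\sqrt{m_1m_2}}{Q}\,(\mathbf H\cdot\mathbf k)\,b_{R,L}+\tilde g_{R,L}.\tag{18}
$$

Here $\tilde g_{R,L}$ comes from spin-0 exchange. It is independent of $\mathbf k$ because a scalar vertex is rotation invariant. Combining (17) and (18), we arrive at the basic identity

$$
T^\dagger\begin{pmatrix}O_+\\O_0\\O_3\end{pmatrix}T=\frac{2\Lambda s^2}{Q^2}\,|\mathbf H\cdot\mathbf k|^2\begin{pmatrix}2b_Rb_L^*\\|b_R|^2+|b_L|^2\\|b_R|^2-|b_L|^2\end{pmatrix}+R(\mathbf k).\tag{19}
$$

The remainder $R$ is a polynomial of degree at most one in $\mathbf k$, and it vanishes without spin-0 exchange.

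*Hadronic averages.* Let $w$ be a real weight depending on the chargino momenta and on the hadronic final state. It may include cuts on recoil jets. We denote by $\langle wO\rangle$ the integral of $w\,T^\dagger OT$ over phase space, summed over hadronic states and divided by the total rate. The remainder drops out in two cases.

(i) For the Drell–Yan amplitude alone, $R=0$ and $w$ is arbitrary. One may take $w=1$.

(ii) For the full amplitude (10), let $w$ be a spherical harmonic of degree two in $\mathbf k$ at fixed $q$ and fixed hadronic state. The two-body phase space is uniform in $\mathbf k$, so $wR$ integrates to zero.

An example of (ii), in laboratory components with the beam along $z$, is

$$
w_2=(u_1^0u_2^z-u_1^zu_2^0)^2-(u_1^xu_2^y-u_1^yu_2^x)^2-\tfrac13\left[(u_1\cdot u_2)^2-1\right].\tag{20}
$$

To see this, note that the first two terms equal $\mathrm{Re}\,[\mathbf F(u_1,u_2)\cdot\hat{\mathbf z}]^2$. In the frame of the pair $\mathbf F(u_1,u_2)=-s\mathbf k$, while $\hat{\mathbf z}$ becomes a complex vector $\mathbf e$ that depends only on $q$ and obeys $\mathbf e\cdot\mathbf e=1$. So $w_2=s^2\,\mathrm{Re}[(\mathbf k\cdot\mathbf e)^2-\frac13]$, which is a harmonic of degree two.

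In either case (19) gives

$$
\big(\langle wO_+\rangle,\langle wO_0\rangle,\langle wO_3\rangle\big)=K_w\big(2b_Rb_L^*,\ |b_R|^2+|b_L|^2,\ |b_R|^2-|b_L|^2\big).\tag{21}
$$

The real number $K_w$ contains all the dependence on QCD and on proton structure. It is positive for $w=1$. For $w_2$ at Born level, the sum of $|\mathbf H\cdot\mathbf k|^2$ over quark helicities is proportional to $\sin^2\Theta$, where $\Theta$ is the scattering angle. Since $\int(\cos^2\Theta-\frac13)\sin^2\Theta\,d\cos\Theta=-\frac8{45}$, the leading term of $K_{w_2}$ is nonzero. In general $K_w\neq0$ is equivalent to the observable condition $\langle wO_0\rangle\ne0$. Dividing, and using (13), we obtain our first result:

$$
\boxed{\ \zeta\equiv\frac{\langle wO_+\rangle}{\langle wO_0\rangle}=\frac{\Lambda+\Sigma n_1+i\Delta n_2}{\Sigma+\Lambda n_1},\qquad
\zeta_3\equiv\frac{\langle wO_3\rangle}{\langle wO_0\rangle}=\frac{\Delta n_3}{\Sigma+\Lambda n_1}\ }\tag{22}
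$$

These ratios obey $|\zeta|^2+\zeta_3^2=1$. By (9), $\mathrm{Im}\,\zeta$ has the sign of $-\sin\varphi_\mu$.

For the conjugate channel $\tilde\chi_1^+\tilde\chi_2^-$, charge conjugation of the current replaces $(a_R,a_L)$ by $-(a_L^*,a_R^*)$. This leaves $\zeta$ unchanged and reverses $\zeta_3$. The two channels can therefore be added, with $O_3$ reversed in the second.

*Determination of the parameters.* Equation (22) is inverted by

$$
n_1+in_2=\frac{\Sigma\,\mathrm{Re}\,\zeta-\Lambda+i\Delta\,\mathrm{Im}\,\zeta}{\Sigma-\Lambda\,\mathrm{Re}\,\zeta},\qquad n_3=\frac{\Delta\,\zeta_3}{\Sigma-\Lambda\,\mathrm{Re}\,\zeta}.\tag{23}
$$

The norm $N$ has cancelled from the ratios, but it can be recovered because $M_W$ is known. Multiplying the two equations (7) and using $xy=Nn_3$, we see that $t=N$ is a zero of

$$
f(t)=\left[2M_W^2-(\Sigma-\Lambda n_1)t\right]\left[\Sigma-2M_W^2-(\Sigma+\Lambda n_1)t\right]-\Sigma^2n_3^2t^2=At^2-2Bt+C,
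$$

where

$$
A=\Delta^2n_1^2+\Sigma^2n_2^2,\qquad 2B=\Sigma^2-(\Sigma-4M_W^2)\Lambda n_1,\qquad C=2M_W^2(\Sigma-2M_W^2).
$$

Both brackets decrease strictly with $t$, and by (7) both are nonnegative at $t=N$. Hence $f(t)>0$ for $0\le t<N$, and $N$ is the smallest positive zero. Since $A\ge0$ and $B,C>0$,

$$
N=\frac{C}{B+\sqrt{B^2-AC}} .\tag{24}
$$

Equations (8) and (9) are the real and imaginary parts of $4M_W^2M_2\,\mu\sin2\beta=N\Delta(\Delta-i\Lambda n_2)-C$. This gives our second result:

$$
\boxed{\ \varphi_\mu=\mathrm{Arg}\left[N\Delta^2-C-i\,N\Delta\Lambda\,n_2\right]\ }\tag{25}
$$

The right-hand side depends only on $m_1$, $m_2$, $M_W$ and $\zeta$, and there is no discrete ambiguity.

The other parameters follow as well. Equation (7) gives $x^2$ and $y^2$. Since $y\le0$, Eqs. (2) and (6) then give $\tan\beta$ and the unordered pair $\{M_2,|\mu|\}$. For $\tan\beta>1$ the order is fixed by (5): $M_2>|\mu|$ if and only if $\zeta_3>0$.

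*Visible momenta.* The vectors $u_i$ and $S_i$ are not observed, so we need functions of the decay products with the same means. For a function $G$ of the momenta in one decay, let $[G]$ be the spin operator whose expectation value is the mean of $G$. The two decays are independent once the spin state is given. The mean of $G_1G_2$ is therefore $\langle[G_1][G_2]\rangle$.

Suppose that a decay yields two distinguishable visible momenta $l$ and $l'$. In the chargino rest frame the mean of a scalar is independent of the spin, and the mean of a three-vector is proportional to the polarization. Thus, in any frame,

$$
[l]=\alpha u+\kappa S,\qquad [l']=\alpha'u+\kappa'S,\qquad [\mathbf F(l,l')]=\tau\,\mathbf F(u,S).\tag{26}
$$

The real constants $\alpha,\alpha',\kappa,\kappa'$ and the complex constant $\tau$ depend only on the decay. Assume that $\tau$ and $d=\alpha\kappa'-\alpha'\kappa$ are nonzero. Then $\hat u=(\kappa'l-\kappa l')/d$ and $\hat S=(\alpha l'-\alpha'l)/d$ satisfy $[\hat u]=u$ and $[\hat S]=S$. Denoting event averages by a bar, we obtain for $w=1$

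$$
\zeta=\frac{\overline{\mathbf F(l_1,l_1')\cdot\mathbf F(l_2,l_2')}\big/(\tau_1\tau_2)-1}{\overline{\hat u_1\cdot\hat u_2+\hat S_1\cdot\hat S_2}},\qquad
\zeta_3=\frac{\overline{\hat u_1\cdot\hat S_2+\hat S_1\cdot\hat u_2}}{\overline{\hat u_1\cdot\hat u_2+\hat S_1\cdot\hat S_2}} .\tag{27}
$$

By (14), only the scalar products and the determinant of four visible momenta appear.

The weight $w_2$ requires more. Let $\mathcal P_n$ be the space of polynomials in $u$ and $S$ of total degree at most $n$ and at most linear in $S$, modulo $u^2=1$ and $u\cdot S=0$. Each operator $w_2O$ is a sum of products of an element of $\mathcal P_4$ for one chargino and an element of $\mathcal P_4$ for the other. It therefore suffices that every element of $\mathcal P_4$ equal $[G]$ for some polynomial $G(l,l')$. We verify this for two types of decay.

(a) $\tilde\chi^\pm\to\ell^\pm\tilde\nu$, where the sneutrino decay yields a visible particle of momentum $l'$, as in $\tilde\nu\to\nu\tilde\chi^0_1\to\nu\gamma\tilde G$. Let $m$ be the chargino mass and $\epsilon=\pm1$ its charge. The massless lepton has fixed helicity and rest-frame energy $E=(m^2-m_{\tilde\nu}^2)/2m$. Its distribution is $1+\epsilon\,\mathbf P\cdot\hat{\mathbf l}$, where $\mathbf P$ is the chargino polarization.

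The sneutrino, of momentum $\tilde p=mu-l$, decays isotropically. So $l'$ averages to $r\tilde p$, where $r\,m_{\tilde\nu}$ is the mean energy of the visible particle in the sneutrino frame. Hence

$$
\alpha=E,\quad \kappa=\frac{\epsilon E}3,\quad \alpha'=r(m-E),\quad \kappa'=-r\kappa,\quad \tau=d=-rm\kappa\ne0 .\tag{28}
$$

No chargino mixing angle or phase enters these constants.

Isotropy also implies that the traceless part of $l'^{\mu_1}\cdots l'^{\mu_n}$ averages to a constant times the traceless part of $\tilde p^{\mu_1}\cdots\tilde p^{\mu_n}$. Contraction with a future-directed null vector shows that the constant is positive. These tensors span the polynomials on the sneutrino mass shell. Every polynomial in $l$ and $\tilde p$ can therefore be replaced by one in $l$ and $l'$ with the same mean. Since $u=(l+\tilde p)/m$ and $[\,p(u)(l-Eu)/\kappa\,]=p(u)S$ for any polynomial $p$, all of $\mathcal P_n$ is obtained.

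(b) $\tilde\chi^\pm\to\tilde\chi_1^0W^\pm$, where the neutralino is invisible and the $W$ decays to two massless quarks that are told apart, for example by a charm tag [15]. The substitution $u\to(l+l')/M_W$, $S\to(l-l')/M_W$ respects both relations defining $\mathcal P_n$. Followed by $[\,\cdot\,]$, it gives a linear map $L_n$ of $\mathcal P_n$ into itself. This is because a covariant tensor of rank $n$, built from $u$ and at most one $S$, has degree at most $n$.

At the decay threshold $l+l'=M_Wu$. If the axial $W\tilde\chi^\pm\tilde\chi^0_1$ coupling is nonzero, the decay there is S-wave. Coupling spins $1$ and $\frac12$ to $\frac12$ gives the $W$ a mean spin $\frac23\mathbf P$. The $V-A$ distribution $\frac38(1\pm\cos\theta)^2$ then gives $[l-l']=\pm\frac13M_WS$.

At threshold $L_n$ is thus diagonal, with eigenvalues $1$ and $\pm\frac13$. Its determinant is real analytic in the masses and couplings above threshold, and continuous at threshold. Hence $L_n$ is invertible outside a set of measure zero, and $L_n^{-1}$ supplies the required polynomials. In this case they depend on the $W\tilde\chi^\pm\tilde\chi_1^0$ couplings, which are needed as input.

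*Light squarks.* Part of the result holds for arbitrary squark masses at Born level. We neglect quark masses, squark mixing and the $Z$ width. A squark then couples, with a real coupling, to the wino component of one chirality. After a Fierz rearrangement its exchange has the form of the $Z$ amplitude, with a real coefficient multiplying $a_L$ or $a_R$; compare Eqs. (14) and (16) of [8].

For each quark flavor and helicity the net effect is $a_{L,R}\to\rho_{L,R}\,a_{L,R}$, with real, angle-dependent factors $\rho_{L,R}$. The identity (19) holds at each phase-space point, so it applies with these rescaled couplings. By (13),

$$
\Sigma\,\mathrm{Re}\langle wO_+\rangle-\Lambda\langle wO_0\rangle+i\Delta\,\mathrm{Im}\langle wO_+\rangle=K'_w\;a_Ra_L^*,\tag{29}
$$

where $K'_w$ is a weighted integral of $\rho_L\rho_R$ and is real. Whenever (29) is nonzero, its phase equals $\mathrm{Arg}(a_Ra_L^*)$ modulo $\pi$, whatever the squark masses.

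## III. Numerical Estimates

We illustrate the formulas by direct substitution. In units of $M_W$ we take $M_2=2$ and $|\mu|=3$, which lie in the range considered in [2], and $\tan\beta=3$. Then $\Sigma=15$. This point is chosen for simple arithmetic and is not proposed as a viable benchmark.

| $\varphi_\mu$ | $\Lambda$ | $\Delta^2$ | $N$ | $\zeta$ | $\zeta_3$ |
|---|---|---|---|---|---|
| $0$ | $10.80$ | $108.36$ | $0.3728$ | $0.9967$ | $-0.0806$ |
| $\pm\pi/2$ | $12.06$ | $79.56$ | $0.3268$ | $0.9836\mp0.1441\,i$ | $-0.1082$ |
| $\pi$ | $13.20$ | $50.76$ | $0.2285$ | $0.9798$ | $-0.2001$ |

*Table I. The ratios (22). They are the same at every collider energy and at every order in QCD.*

The inversion can be checked on the entry $\varphi_\mu=\pi/2$. There $n_1=0.859$ and $n_2=-0.410$, so that $A=96.4$, $B=55.5$ and $C=26$. Equation (24) returns $N=0.327$. The bracket in (25) equals $14.4\,i$, which is $4M_2\mu\sin2\beta$. Equations (6) and (7) return $\cos2\beta=-0.8$ and $|\mu|^2-M_2^2=5$.

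In this example $\mathrm{Re}\,\zeta$ is close to one, and an error in it is magnified about eightfold in $n_1$. It may then be preferable to obtain $|\mathrm{Re}\,\zeta|$ from the relation $|\zeta|^2+\zeta_3^2=1$.

The moments themselves are not small. The squares of (11), summed over spins, give $2\Lambda N(c+n_1)$ for the two transverse components together and $\Lambda N(\cosh\delta+n_1)$ for the longitudinal one. The Drell–Yan rate at fixed $Q$ is therefore proportional to $N(2c+\cosh\delta+3n_1)$. This agrees with the angular integral of the cross section in [2], and by (7) and (8) it is even in $\varphi_\mu$. Dividing (19) by this rate gives, at fixed $Q$,

$$
\langle O_0\rangle_Q=\frac{2s^2(\Sigma+\Lambda n_1)}{Q^2(2c+\cosh\delta+3n_1)},\qquad Q^2=\Sigma+\Lambda c,\qquad Q^2\cosh\delta=\Sigma c+\Lambda .\tag{30}
$$

For $\varphi_\mu=\pi/2$ and $c=2$ we find $\langle O_0\rangle_Q=0.51$ and $\mathrm{Im}\langle O_+\rangle_Q=-0.073$.

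## IV. Discussion and Conclusion

We have shown that the production of unlike charginos in $pp$ collisions determines $\varphi_\mu$ uniquely once the two masses are known. For $\tan\beta>1$ it determines the whole chargino mass matrix.

The rates of [2–4] depend on the phase only through $\cos\varphi_\mu$, and they carry uncertainties from parton densities and missing orders. The ratios (22) are free of both uncertainties, and luminosity and branching fractions cancel in them. With the weight (20) they are also independent of the neutral Higgs masses and couplings. In contrast to the $e^+e^-$ method of [8], no polarized beam, absolute cross section or second channel is needed. In contrast to the asymmetries of [6,7,10], the ratios do not depend on the collision energy and can be solved for the phase explicitly. The relation $|\zeta|^2+\zeta_3^2=1$ provides a test of the assumptions on the same data.

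The exactness of (22) refers to QCD in the production process. Electroweak loops and finite widths are not included. For light squarks we have established only the Born-level statement (29).

The use of visible momenta requires the constants of the decays, a correct assignment of particles to the two chains, and a correction for laboratory cuts on the decay products. We have not estimated backgrounds or statistical reach. The rates for unlike charginos are small [2] and the weight $w_2$ involves polynomials of high degree, so such a measurement would be demanding.

If the phase is as small as the EDM limit suggests, $\mathrm{Im}\,\zeta$ is a null test, and the same formulas yield $\tan\beta$ and the sign of $\mu$. A nonzero value well above electroweak corrections would establish CP violation in the chargino couplings, and would imply that contributions to the electron EDM cancel.

## References

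[1] T. S. Roussy *et al.*, Science **381**, 46 (2023).

[2] K. Cankocak, A. Aydemir and R. Sever, hep-ph/0402169.

[3] W. Beenakker *et al.*, Phys. Rev. Lett. **83**, 3780 (1999).

[4] J. Fiaschi and M. Klasen, arXiv:2006.02294.

[5] A. Arhrib *et al.*, arXiv:1109.0518.

[6] S. Y. Choi, M. Guchait, H. S. Song and W. Y. Song, hep-ph/0007276.

[7] S. Bornhauser *et al.*, arXiv:1110.6131.

[8] S. Y. Choi, A. Djouadi, M. Guchait, J. Kalinowski, H. S. Song and P. M. Zerwas, hep-ph/0002033.

[9] J.-L. Kneur and G. Moultaka, hep-ph/9907360.

[10] A. Bartl, K. Hohenwarter-Sodek, T. Kernreiter, O. Kittel and M. Terwort, arXiv:0802.3592.

[11] C. S. Lam and W.-K. Tung, Phys. Rev. D **18**, 2447 (1978).

[12] W. Bernreuther and A. Brandenburg, Phys. Rev. D **49**, 4481 (1994).

[13] S. Kawabata, Y. Shimizu, Y. Sumino and H. Yokoya, arXiv:1107.4460.

[14] T. Ai, Q. Bi, Y. He, Z. Li, J. Liu and X.-P. Wang, arXiv:2607.28346.

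[15] O. Kittel, A. Bartl, H. Fraas and W. Majerotto, Phys. Rev. D **70**, 115005 (2004).
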